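# A short elementary proof of Rubin's injectivity theorem for the shifted Funk–Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shifted Funk–Radon transform averages a function on $S^n$ over the points at a fixed distance from a great $k$-sphere. Rubin characterized its injectivity on even integrable functions, for one radius or several, by the zeros of Jacobi polynomials. We prove the full theorem in about a page, without expanding any function in spherical harmonics. The proof attaches to the function a polynomial in one variable and reads off a leading coefficient.

## 1. The theorem

Let $1\le k\le n-1$. Write points of $\mathbb R^{n+1}=\mathbb R^{k+1}\times\mathbb R^{n-k}$ as $x=(x',x'')$, and put

$$
G=O(n+1),\qquad K=O(k+1)\times O(n-k),\qquad \gamma(\theta)=(\cos\theta,0,\dots,0,\sin\theta).
$$

All invariant measures have total mass one. A *spherical harmonic* of degree $j$ is a harmonic homogeneous polynomial of degree $j$, viewed as a function on $S^n$.

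Every great $k$-sphere has the form $g\xi_0$, where $g\in G$ and $\xi_0=\{x\in S^n:x''=0\}$. The invariant measure on the set of great $k$-spheres is the image of Haar measure under $g\mapsto g\xi_0$.

For $0\le t\le\pi/2$, the points at distance $t$ from $\xi_0$ are those with $|x'|=\cos t$ and $|x''|=\sin t$. They form the orbit $K\gamma(t)$. Let $\mu_t$ be the $K$-invariant probability measure on this orbit. The *shifted Funk–Radon transform* is

$$
(R_tf)(g\xi_0)=\int f(gy)\,d\mu_t(y).
$$

For each $y\in S^n$, the map $g\mapsto gy$ carries Haar measure to the uniform measure on $S^n$. So for any Borel representative of $f\in L^1(S^n)$,

$$
\int_G|f(gy)|\,dg=\|f\|_1\qquad\text{for every }y\in S^n. \tag{1}
$$

In particular, $f(gy)$ is integrable with respect to $dg\,d\mu_t(y)$. Thus $R_tf$ is well defined almost everywhere, and Fubini's theorem applies below.

Set $\sigma=(n-k)/2-1$ and $\rho=(k-1)/2$, and let $P_m=P_m^{(\sigma,\rho)}$ be the Jacobi polynomial. We use only its explicit formula [10, (4.3.2)], which may be taken as its definition:

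$$
P_m(\cos2t)=(\rho+1)_m(\sigma+1)_m\sum_{r=0}^m(-1)^r\,
\frac{\cos^{2(m-r)}t}{(m-r)!\,(\rho+1)_{m-r}}\cdot\frac{\sin^{2r}t}{r!\,(\sigma+1)_r}. \tag{2}
$$

Here $(a)_r=a(a+1)\cdots(a+r-1)$ and $(a)_0=1$.

**Theorem.** *Let $T$ be a nonempty subset of $[0,\pi/2]$. For an integer $m\ge0$, consider the condition*

$$
P_m(\cos2t)=0\quad\text{for all }t\in T. \tag{3}
$$

**(a)** *If no $m$ satisfies (3), and $f\in L^1_{\rm even}(S^n)$ has $R_tf=0$ a.e. for each $t\in T$, then $f=0$ a.e.*

**(b)** *If $m$ satisfies (3), then $R_tY=0$ for every $t\in T$ and every spherical harmonic $Y$ of degree $2m$.*

**(c)** *For a fixed $t$, the operator $R_t$ is injective on $L^1_{\rm even}(S^n)$ if and only if $P_m(\cos2t)\ne0$ for all $m\ge0$.*

For finite $T\subset(0,\pi/2)$ and $j=2m$, this is Rubin's main theorem [7, Theorem 1.1]. His part (i) is (c), and his part (ii) is (a) together with (b).

## 2. Earlier proofs and what is new

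Results of this kind begin with Ungar's "freak theorem" on spherical caps [11]. The case $k=n-1$ goes back to Schneider [8, 9] and to Berenstein and Zalcman [1].

The only published proof for general $k$ that I know is Rubin's [7]. It starts from an orthonormal basis of spherical harmonics in bispherical coordinates and constructs "induced Stiefel harmonics". It then establishes their addition formula, their orthonormality, and multiplier formulas for $R_t$ and its dual.

A shorter proof can be assembled from classical results, in the spirit of [2, 9], and it is the more demanding benchmark. It has four ingredients.

1. Spherical harmonics are complete, so a nonzero $f\in L^1(S^n)$ has a nonzero harmonic component.
2. The projection onto each degree is given by a zonal kernel, so it preserves closed rotation-invariant subspaces such as $\ker R_t$.
3. The harmonics of each degree form an irreducible representation of $G$. The addition theorem or the Funk–Hecke theorem can be used instead.
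4. The $K$-invariant harmonics are Jacobi polynomials (Braaksma and Meulenbeld [3]; see also Dijksma and Koornwinder [4]).

Recent work on related problems uses similar tools. Provenzano and Savo [5] reprove the freak theorem through an addition formula, and Puls [6] treats the Pompeiu problem through spectral analysis on Gelfand pairs.

**The new contribution is the proof of Lemma 1, which replaces ingredients 1–3 together by one short argument.** It uses the Weierstrass approximation theorem and the fact that pairs of unit vectors with equal inner products are congruent. The standard proofs of ingredients 1–3 use these same facts. They also need the decomposition of polynomials into harmonics, orthogonality, reproducing kernels and the uniqueness of zonal harmonics. None of that is needed here, and neither is the dual transform.

Ingredient 4 is our Lemma 2. It is classical, and we prove it in full by a two-term recurrence.

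Two older ideas lie behind Lemma 1. Averaging over $G$ to obtain a zonal function is a standard device in the Pompeiu problem [2, 6]. Also, the polynomial $W_m$ below is a highest weight vector, so the conclusion of the lemma is what representation theory predicts. The simplification is that the zonal function never has to be identified or decomposed, because its leading term is enough. I have not seen this argument elsewhere.

## 3. The proof

Put

$$
W_m(x)=(x_1+ix_{n+1})^{2m}.
$$

This is an even spherical harmonic of degree $2m$, since it is a holomorphic function of $x_1+ix_{n+1}$.

**Lemma 1.** *Let $f\in L^1_{\rm even}(S^n)$ be nonzero. There is an integer $m\ge0$ such that $\int W_m\,d\mu_t=0$ for every $t$ for which $R_tf=0$ a.e.*

*Proof.* Polynomials are dense in $C(S^n)$, so there is a polynomial $p$ with $\int_{S^n}fp\ne0$. For $y,z\in S^n$, put

$$
\Phi(y,z)=\int_G f(gy)\,p(gz)\,dg.
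$$

By (1), this integral converges for all $y,z$ and is a polynomial in $z$. Invariance of Haar measure gives $\Phi(hy,hz)=\Phi(y,z)$ for all $h\in G$. Pairs of unit vectors with equal inner products are congruent under $G$, so

$$
\Phi(y,z)=Q(y\cdot z)
$$

for some function $Q$ on $[-1,1]$.

Now $Q(\cos\theta)=\Phi(\gamma(0),\gamma(\theta))$ is a trigonometric polynomial and is even in $\theta$. It is therefore a polynomial in $\cos\theta$, so $Q$ is a polynomial. It is nonzero because $Q(1)=\int_{S^n}fp$, and it is even because $f$ is even. Let $as^{2m}$, with $a\neq0$, be the leading term of $Q(s)$. Note that $m$ does not depend on $t$.

Suppose that $R_tf=0$ a.e. By Fubini's theorem, for every real $\theta$,

$$
\int Q\bigl(y\cdot\gamma(\theta)\bigr)\,d\mu_t(y)
=\int_G(R_tf)(g\xi_0)\;p\bigl(g\gamma(\theta)\bigr)\,dg=0. \tag{4}
$$

Since

$$
y\cdot\gamma(\theta)=\tfrac12(y_1+iy_{n+1})e^{-i\theta}+\tfrac12(y_1-iy_{n+1})e^{i\theta},
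$$

the left side of (4) is a trigonometric polynomial in $\theta$. Only the leading term of $Q$ contributes to its coefficient of $e^{-2im\theta}$, which equals $4^{-m}a\int W_m\,d\mu_t$. By (4), this coefficient is zero. ∎

**Lemma 2.** *For every spherical harmonic $Y$ of degree $2m$ there is a constant $c(Y)$ such that*

$$
\int Y\,d\mu_t=c(Y)\,P_m(\cos2t)\qquad(0\le t\le\pi/2).
$$

*Proof.* The average $H(x)=\int_KY(hx)\,dh$ is a $K$-invariant harmonic polynomial, homogeneous of degree $2m$, and $\int Y\,d\mu_t=H(\gamma(t))$.

By invariance, $H(x)=H(|x'|,0,\dots,0,|x''|)$, and the polynomial $H(u,0,\dots,0,v)$ is even in each of $u$ and $v$. So we can write

$$
H=\sum_{r=0}^m b_r\,U_{m-r}V_r,\qquad\text{where}\quad
U_r=\frac{|x'|^{2r}}{r!\,(\rho+1)_r},\quad V_r=\frac{|x''|^{2r}}{r!\,(\sigma+1)_r}.
$$

In $\mathbb R^d$ we have $\Delta|x|^{2r}=4r(r+d/2-1)|x|^{2r-2}$. Taking $d=k+1$ and $d=n-k$ gives $\Delta U_r=4U_{r-1}$ and $\Delta V_r=4V_{r-1}$ for $r\ge1$. The $U$'s and $V$'s depend on disjoint sets of variables, and $U_0=V_0=1$. Hence

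$$
0=\Delta H=4\sum_{r=0}^{m-1}(b_r+b_{r+1})\,U_{m-1-r}V_r.
$$

The products in this sum are linearly independent, so $b_r=(-1)^rb_0$. Now put $x=\gamma(t)$ and compare with (2). ∎

*Proof of the Theorem.*

(a) Suppose that $f\ne0$, and take $m$ from Lemma 1. By the two lemmas,

$$
c(W_m)\,P_m(\cos2t)=\int W_m\,d\mu_t=0\qquad\text{for all }t\in T.
$$

The constant $c(W_m)$ is not zero, because Lemma 2 at $t=0$ gives

$$
c(W_m)\,P_m(1)=\int y_1^{2m}\,d\mu_0(y)>0.
$$

So $m$ satisfies (3), contrary to the hypothesis.

(b) For each $g\in G$, the polynomial $Y\circ g$ is again a spherical harmonic of degree $2m$. By Lemma 2,

$$
(R_tY)(g\xi_0)=c(Y\circ g)\,P_m(\cos2t)=0\qquad\text{for all }t\in T.
$$

(c) Take $T=\{t\}$. If $P_m(\cos 2t)\neq0$ for all $m$, then $R_t$ is injective by (a). If $P_m(\cos2t)=0$ for some $m$, then by (b) the nonzero even function $\operatorname{Re}W_m$ lies in the kernel of $R_t$. ∎

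## 4. Remarks

These remarks are not used in the proof.

**1. A direct check.** The moments of the uniform probability measure on $S^{d-1}$ are

$$
\int u_1^{2r}\,du=\frac{(2r)!}{4^r\,r!\,(d/2)_r},
$$

and the odd moments vanish. Expanding $W_m$ by the binomial theorem and comparing with (2) gives

$$
\int W_m\,d\mu_t=\frac{(2m)!}{4^m(\rho+1)_m(\sigma+1)_m}\,P_m(\cos2t).
$$

So part (a) also follows from Lemma 1 and the binomial theorem, with no mention of harmonic functions.

**2. The unshifted transform.** Formula (2) gives $P_m(1)=(\sigma+1)_m/m!>0$. The case $t=0$ of (c) is therefore the classical injectivity of the Funk–Radon transform on even functions. The proof recovers that result and does not assume it.

**3. Several dimensions at once.** The integer $m$ in Lemma 1 does not depend on $k$ either. So the theorem holds, with the same proof, for any family of pairs $(k,t)$. In condition (3), each pair uses its own parameters $\sigma$ and $\rho$.
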